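\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}[thm]{Note}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{{\Large\bf The maximum of Brownian motion under Erlangian sampling:\\
a short proof using the age of the last observation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Brownian motion with drift $-\beta<0$ be observed at epochs whose spacings are Erlang distributed with $k$ phases and mean $1/\omega$. Janssen and van Leeuwaarden proved that the expected gap between the true and the observed all-time maximum is $\varphi_k/\sqrt{2\pi\omega}+O(\omega^{-1})$, uniformly in $k$, where $\varphi_k$ is an explicit sum over roots of unity that tends to $-\zeta(1/2)$. We give a short, self-contained proof. It rests on writing the expected gap as an integral of the mean time elapsed since the last observation. This mean never exceeds $1/\omega$, and as a result the remainder lies between $0$ and $\beta/(2\omega)$ for all $\beta$, $\omega$ and $k$. The same integral shows that $\varphi_k$ decreases to its limit, and gives the rate.
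\end{abstract}

\section{Introduction}
Let $W$ be a standard Brownian motion, fix $\beta>0$, and put
\begin{equation}
B_\beta(t)=W(t)-\beta t,\qquad t\geq 0.
\end{equation}
The supremum of this process has mean $1/(2\beta)$. Suppose that the path is seen only at the epochs $t_0=0$ and $t_n=T_1+\dots+T_n$, $n\geq1$, where the spacings $T_n$ are positive, i.i.d.\ with mean $1/\omega$, and independent of $W$. The observed maximum and the sampling error are
\begin{equation}
M_\beta(\omega)=\sup_{n\geq0}B_\beta(t_n),\qquad
\Delta_\beta(\omega)=\sup_{t\geq0}B_\beta(t)-M_\beta(\omega).
\end{equation}
The sampling is called \emph{Erlangian} when each $T_n$ is a sum of $k$ independent exponential variables with rate $k\omega$. We then write $M_\beta(\omega;k)$ and $\Delta_\beta(\omega;k)$. The case $k=1$ is Poisson sampling, and $k\to\infty$ leads to an equidistant grid.

The main theorem of Janssen and van Leeuwaarden \cite[Thm.~6.1]{JL13} states that, as $\omega\to\infty$ and uniformly in $k\geq1$,
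\begin{equation}\label{main}
\E M_\beta(\omega;k)=\frac{1}{2\beta}-\frac{\varphi_k}{\sqrt{2\pi\omega}}+O(\omega^{-1}).
\end{equation}
Here, with all square roots taken on the principal branch,
\begin{equation}\label{phi}
\varphi_k=\sqrt{\frac{\pi}{k}}\,\Bigl(k-\sum_{j=1}^{k-1}\frac{1}{\sqrt{1-u_j}}\Bigr),
\qquad u_j=e^{2\pi ij/k}.
\end{equation}
They also show that $\varphi_k\to-\zeta(1/2)$, and find the correction of order $1/k$.\footnote{Section and theorem numbers refer to the arXiv version of \cite{JL13}. Its introduction prints the limit without the minus sign; its abstract and overview have the correct sign.}

The purpose of this paper is to prove these results by a simple real-variable argument, which also gives a sharp explicit bound for the remainder in \eqref{main}. Subsection~\ref{overview} compares the argument with that of \cite{JL13} and with other earlier work.

\section{Preliminaries and overview}
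Subsection~\ref{prelim} contains an integral formula for the expected sampling error that holds for any law of the spacings. Subsection~\ref{overview} describes how it is used.

\subsection{The sampling error and the age of the last observation}\label{prelim}
The values $B_\beta(t_n)$ form a random walk with integrable steps. Its expected maximum is given by a classical formula, see Kac \cite{Kac} and Spitzer \cite{Spitzer}, whose standard proof we recall. We write $x^+=\max(x,0)$ and $\E[X;F]=\E[X\mathbf{1}_F]$.

\begin{lem}\label{kac}
Let $S_0=0$ and $S_n=X_1+\dots+X_n$, with the $X_i$ i.i.d.\ and integrable. Then
\begin{equation}
\E\sup_{n\geq0}S_n=\sum_{n=1}^\infty\frac1n\,\E S_n^+ .
\end{equation}
\end{lem}

\begin{proof}
Put $M_n=\max_{0\leq i\leq n}S_i$ and $M'_{n-1}=\max_{1\leq i\leq n}(S_i-X_1)$. Then $M_n=M_{n-1}$ if $S_n\leq0$, and $M_n=X_1+M'_{n-1}$ if $S_n>0$. A cyclic shift of $X_1,\dots,X_n$ preserves their joint law, fixes $S_n$, and turns $M_{n-1}$ into $M'_{n-1}$. Hence
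\[
\E(M_n-M_{n-1})=\E[X_1+M'_{n-1}-M_{n-1};S_n>0]=\E[X_1;S_n>0]=\frac1n\,\E S_n^+ .
\]
Sum over $n$ and use monotone convergence.
\end{proof}

The \emph{age} of the last observation at time $t$, and its mean, are
\begin{equation}\label{age}
A(t)=t-\max\{t_n:t_n\leq t\}=t-\sum_{n=1}^\infty T_n\mathbf{1}_{\{t_n\leq t\}},
\qquad a(t)=\E A(t).
\end{equation}
By symmetry $\E[T_n\mid t_n]=t_n/n$, and so
\begin{equation}\label{meanage}
t-a(t)=\sum_{n=1}^\infty\frac1n\,\E[t_n;t_n\leq t].
\end{equation}
This series has the same weights $1/n$ as the one in Lemma~\ref{kac}, which leads to the following identity.

\begin{lem}\label{key}
For any law of the spacings,
\begin{equation}\label{keyeq}
\E\Delta_\beta(\omega)=\frac1{2\beta}-\E M_\beta(\omega)
=\int_0^\infty a(t)\,e^{-\beta^2t/2}\,\frac{dt}{\sqrt{8\pi t^3}} .
\end{equation}
\end{lem}

\begin{proof}
Let $w(t)=e^{-\beta^2t/2}/\sqrt{8\pi t^3}$, and let $Z$ be standard normal. The function $s^{-1}\E B_\beta(s)^+=\E(Z/\sqrt s-\beta)^+$ tends to $0$ as $s\to\infty$, and its derivative is
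\[
-\tfrac12 s^{-3/2}\,\E[Z;Z>\beta\sqrt s\,]=-w(s).
\]
Thus $\E B_\beta(s)^+=s\int_s^\infty w(t)\,dt$. We apply Lemma~\ref{kac} and condition on $t_n$. All terms are nonnegative, so that Tonelli's theorem and \eqref{meanage} give
\[
\E M_\beta(\omega)=\sum_{n=1}^\infty\frac1n\,\E\Bigl[t_n\int_{t_n}^\infty w(t)\,dt\Bigr]
=\int_0^\infty\bigl(t-a(t)\bigr)\,w(t)\,dt .
\]
Since $\int_0^\infty t\,w(t)\,dt=1/(2\beta)$, this is \eqref{keyeq}.
\end{proof}

\subsection{Overview of the results and earlier work}\label{overview}
In Section~\ref{large} we obtain \eqref{main} by deleting the factor $e^{-\beta^2t/2}$ from \eqref{keyeq}. The integral that remains equals $\varphi_k/\sqrt{2\pi\omega}$. The deletion costs at most $\beta/(2\omega)$, because $a(t)\leq1/\omega$ for every $k$. In Section~\ref{constant} we read off the behavior of $\varphi_k$ from the same integral. Section~\ref{small} treats the regime $\omega\to0$, which is also studied in \cite{JL13}.

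The only earlier proof of the uniform statement \eqref{main} that we know of is the one in \cite{JL13}. It starts from the waiting-time distribution of an Erlang queue \cite{AZ}, a combination of $k$ exponentials whose coefficients are products over the zeros of a polynomial. These zeros cluster as $k$ grows. The coefficients are therefore rewritten using the zeros outside the unit disk and bounded by contour integration, and the dominant product is then expanded with the help of Euler--Maclaurin asymptotics for $\sum_j(1-u_j)^{-s}$. None of these steps is needed here. In particular, we neither use nor reprove the auxiliary expansion \cite[Thm.~4.1]{JL13} for general $s$. We do keep the device, called Fourier sampling in \cite{JL13}, of selecting every $k$th term of a power series by roots of unity. We apply it once, to the exponential series.

For equidistant sampling it is well established that Lemma~\ref{kac} turns the expected sampling error into the error of a Riemann sum; see Asmussen, Glynn and Pitman \cite{AGP}, Janssen and van Leeuwaarden \cite{JL07,JL09}, and Dia and Lamberton \cite[Sec.~3]{DL}. In that case $a(t)$ is a sawtooth function, and \eqref{keyeq} is the familiar first-order Euler--Maclaurin form of the error, which is used in \cite{DL}. For L\'evy processes under Poisson sampling, Boxma and Mandjes \cite[Thm.~1]{BM} sum the densities of the $t_n$ inside Spitzer's identity, and our computation of $a(t)$ is of the same kind. Related identities are due to Albrecher and Ivanovs \cite{AI}. A remark in \cite{BM} reduces Erlangian sampling to a queueing model, without addressing \eqref{main}. Our contribution is the observation that, for random spacings, the mean age takes over the role of the sawtooth and makes the uniformity in $k$ immediate.

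\section{Behavior of $\E M_\beta(\omega;k)$ as $\omega\to\infty$, uniformly in $k$}\label{large}
The next theorem contains \eqref{main}.

\begin{thm}\label{thmmain}
For all $\beta>0$, $\omega>0$ and $k=1,2,\dots$, with $\varphi_k$ as in \eqref{phi},
\begin{equation}\label{bound}
0\leq\E M_\beta(\omega;k)-\Bigl(\frac1{2\beta}-\frac{\varphi_k}{\sqrt{2\pi\omega}}\Bigr)
\leq\frac{\beta}{2\omega}.
\end{equation}
\end{thm}

\begin{proof}
Integration by parts and the gamma integral give
\begin{equation}\label{gamma}
\int_0^\infty(1-e^{-zt})\,\frac{dt}{\sqrt{8\pi t^3}}
=z\int_0^\infty e^{-zt}\,\frac{dt}{\sqrt{2\pi t}}=\sqrt{z/2},\qquad {\rm Re}\,z>0.
\end{equation}

Realize $t_1,t_2,\dots$ as every $k$th point of a Poisson process with rate $\lambda=k\omega$. If $A(t)>x$, then the interval $(t-x,t]$ lies in $(0,\infty)$ and contains no $t_n$, so it contains fewer than $k$ Poisson points. Therefore $\Prob(A(t)>x)\leq\Prob(T_1>x)$, and integrating over $x>0$ yields $0\leq a(t)\leq1/\omega$. By Lemma~\ref{key}, and \eqref{gamma} with $z=\beta^2/2$,
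\begin{equation}\label{drop}
0\leq\int_0^\infty a(t)\,\frac{dt}{\sqrt{8\pi t^3}}-\E\Delta_\beta(\omega;k)
\leq\frac1\omega\int_0^\infty(1-e^{-\beta^2t/2})\,\frac{dt}{\sqrt{8\pi t^3}}
=\frac{\beta}{2\omega}.
\end{equation}

It remains to evaluate the first integral in \eqref{drop}. The density of $t_n$ is $\lambda e^{-\lambda s}(\lambda s)^{nk-1}/(nk-1)!$, so \eqref{meanage} becomes
\[
t-a(t)=\int_0^t e^{-\lambda s}\,k\sum_{n=1}^\infty\frac{(\lambda s)^{nk}}{(nk)!}\,ds
=\int_0^t e^{-\lambda s}\Bigl(\sum_{j=0}^{k-1}e^{\lambda u_js}-k\Bigr)ds .
\]
The second equality holds because $\sum_{j=0}^{k-1}u_j^m$ is $k$ when $k$ divides $m$, and $0$ otherwise. The term $j=0$ contributes $t$. With $z_j=\lambda(1-u_j)$, which has positive real part for $1\leq j\leq k-1$, we are left with
\begin{equation}\label{explicit}
a(t)=k\,\frac{1-e^{-\lambda t}}{\lambda}-\sum_{j=1}^{k-1}\frac{1-e^{-z_jt}}{z_j}.
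\end{equation}
Applying \eqref{gamma} to each term gives
\begin{equation}\label{leading}
\int_0^\infty a(t)\,\frac{dt}{\sqrt{8\pi t^3}}
=\frac{k}{\sqrt{2\lambda}}-\sum_{j=1}^{k-1}\frac1{\sqrt{2z_j}}
=\frac{\varphi_k}{\sqrt{2\pi\omega}},
\end{equation}
and \eqref{drop} turns into \eqref{bound}.
\end{proof}

\begin{note}
The constant $1/2$ in the upper bound of \eqref{bound} cannot be lowered. Indeed, for $k=1$, formulas \eqref{keyeq}, \eqref{gamma} and \eqref{explicit} give
\[
\E\Delta_\beta(\omega;1)=\frac{\sqrt{\beta^2+2\omega}-\beta}{2\omega}
=\frac1{\sqrt{2\omega}}-\frac{\beta}{2\omega}+O(\omega^{-3/2}).
\]
\end{note}

\section{Asymptotics of $\varphi_k$ as $k\to\infty$}\label{constant}
We need two textbook facts, see \cite[Eqs.~25.2.8 and 5.11.13]{NIST}. The first is
\begin{equation}\label{zeta}
-\zeta(1/2)=\lim_{N\to\infty}\Bigl(2\sqrt N-\sum_{n=1}^N\frac1{\sqrt n}\Bigr).
\end{equation}
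The second follows from Stirling's series: with an absolute implied constant,
\begin{equation}\label{stirling}
\delta_m:=1-\frac{\Gamma(m+\frac12)}{\sqrt m\,\Gamma(m)}=\frac1{8m}+O(m^{-2}),\qquad m=1,2,\dots .
\end{equation}

\begin{thm}\label{thmconst}
The sequence $\varphi_k$ decreases strictly from $\varphi_1=\sqrt\pi$ to $-\zeta(1/2)$, and
\begin{equation}\label{phiseries}
\varphi_k=-\zeta(1/2)+\sum_{n=1}^\infty\frac{\delta_{nk}}{\sqrt n}
=-\zeta(1/2)+\frac{\zeta(3/2)}{8k}+O(k^{-2}).
\end{equation}
\end{thm}

\begin{proof}
Take $\omega=1$, so that \eqref{leading} reads $\varphi_k=\frac12\E\int_0^\infty A(t)\,t^{-3/2}\,dt$. By \eqref{age},
\[
\frac12\int_0^{t_N}A(t)\,t^{-3/2}\,dt
=\sqrt{t_N}-\sum_{n=1}^NT_n\Bigl(\frac1{\sqrt{t_n}}-\frac1{\sqrt{t_N}}\Bigr)
=2\sqrt{t_N}-\sum_{n=1}^N\frac{T_n}{\sqrt{t_n}} .
\]
Take expectations, using $\E[T_n\mid t_n]=t_n/n$ once more. Monotone convergence gives
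\[
\varphi_k=\lim_{N\to\infty}\Bigl(2\,\E\sqrt{t_N}-\sum_{n=1}^N\frac1n\,\E\sqrt{t_n}\Bigr).
\]
Here $\E\sqrt{t_n}=\Gamma(nk+\frac12)/(\sqrt k\,\Gamma(nk))=\sqrt n\,(1-\delta_{nk})$. As $\sqrt N\,\delta_{Nk}\to0$, the first equality in \eqref{phiseries} follows from \eqref{zeta}. The second follows by inserting \eqref{stirling}. Finally,
\[
\frac{1-\delta_{m+1}}{1-\delta_m}=\frac{m+\frac12}{\sqrt{m(m+1)}}>1,
\]
so $\delta_m$ is strictly decreasing, and hence so is $\varphi_k$.
\end{proof}

\begin{note}
The functional equation of $\zeta$ gives $\zeta(3/2)=-4\pi\zeta(-1/2)$. Thus \eqref{phiseries} is the expansion stated in {\rm\cite[Sec.~2.2]{JL13}},
\[
\frac{\varphi_k}{\sqrt{2\pi}}
=-\frac{\zeta(1/2)}{\sqrt{2\pi}}-\frac{\sqrt\pi\,\zeta(-1/2)}{2\sqrt2\,k}+O(k^{-2}).
\]
Higher orders come in the same way: a term $c\,m^{-r}$ in the asymptotic series of $\delta_m$ contributes $c\,\zeta(r+\frac12)\,k^{-r}$ to that of $\varphi_k$.
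\end{note}

\section{Behavior of $\E M_\beta(\omega;k)$ as $\omega\to0$}\label{small}
By \cite[Thm.~7.1]{JL13}, the expected observed maximum tends to $0$ when $\omega\to0$ and $k\to\infty$. Lemma~\ref{kac} gives this too, with a bound that is uniform in $k$.

\begin{thm}
Let $\tau=2k\omega/(2k\omega+\beta^2)$. For all $\beta>0$, $\omega>0$ and $k=1,2,\dots$,
\begin{equation}
0\leq\E M_\beta(\omega;k)\leq-\frac{\ln(1-\tau^k)}{e\beta}
\leq\frac1{e\beta}\ln\Bigl(1+\frac{2\omega}{\beta^2}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
We have $x^+\leq e^{\beta x}/(e\beta)$ and $\E e^{\beta B_\beta(t_n)}=\E e^{-\beta^2t_n/2}=\tau^{kn}$. Lemma~\ref{kac} therefore bounds $\E M_\beta(\omega;k)$ by $(e\beta)^{-1}\sum_{n\geq1}\tau^{kn}/n$, which is the first upper bound. The second follows from Bernoulli's inequality $\tau^{-k}\geq1+\beta^2/(2\omega)$.
\end{proof}

\end{document}
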